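\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage{bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\demph}[1]{\emph{#1}}
\newcommand{\Met}{\operatorname{Met}}
\newcommand{\Lines}{\operatorname{Lines}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\one}{\bm{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\surj}{\twoheadrightarrow}

\title{A short proof that magnitude is continuous along generic lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magnitude measures the size of a finite metric space, but it is nowhere continuous in the Gromov--Hausdorff topology. Katsumasa, Roff and Yoshinaga proved that it is nevertheless continuous along a generic line ending at any space with invertible similarity matrix. We prove their theorem in two short steps. A single rescaling removes the singularity from the equation that defines magnitude, and an exceptional line is made generic by adding a constant to its distances. The argument involves no determinant expansions or Schur complements. It applies to every finite metric space that has magnitude, whether or not its similarity matrix is invertible.
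\end{abstract}

\maketitle

\section{Introduction}

Magnitude is a numerical invariant of metric spaces, introduced by Leinster \cite{Leinster} and often read as an effective number of points. For a non-empty finite metric space $X$ it is computed from the \demph{similarity matrix} $Z_X=(e^{-d_X(x,x')})_{x,x'\in X}$. Writing $\one$ for a column vector of ones, we call any solution of $Z_X\bm{w}=\one$ a \demph{weighting} for $X$. When there is one, $X$ \demph{has magnitude}, namely $|X|=\one^\top\bm{w}$. The choice of weighting does not matter: if $\bm{v}$ is another, then $\one^\top\bm{w}=\bm{v}^\top Z_X\bm{w}=\bm{v}^\top\one$.

When points of a space collide, its similarity matrix degenerates and its magnitude can jump. Willerton found a six-point space whose magnitude tends to $6/5$ as it is shrunk to a point \cite[Ex.~2.2.8]{Leinster}. From this example, Katsumasa, Roff and Yoshinaga deduced that magnitude is nowhere continuous in the Gromov--Hausdorff topology \cite[Thm.~2.5]{KRY}. Their main theorem shows, however, that such jumps are exceptional. If $Z_X$ is invertible, then $|X|$ is the limit of the magnitudes along a dense open set of the straight lines ending at $X$ \cite[Thm.~4.1]{KRY}. The case of a one-point space $X$ is due to Roff and Yoshinaga \cite[Thm.~2.3]{RY}.

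The proofs in \cite{RY, KRY} write magnitude as a ratio by Cramer's rule, expand the numerator and the denominator, and show that the leading coefficients share a polynomial factor. They then evaluate that polynomial on an example to see that it is non-zero. The shortest route we know in the later literature is through Yoshinaga's work on approximate continuity \cite[\S 3]{Yoshinaga}. Its conclusions are measure-theoretic, but its calculation can also be restricted to a line. It keeps the same plan, and shortens the expansions considerably by using bases adapted to the image and kernel of the limiting matrix. In the one-point case, Roff and Willerton \cite{RW} obtain the limit of the magnitudes from the convergence of the weightings, which they establish using a change of basis and the Sherman--Morrison formula. For a different singular limit of magnitude, Saigo \cite[\S 6]{Saigo} uses a Schur complement.

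The purpose of this paper is to show that the theorem of \cite{KRY} needs none of these calculations.

\subsection*{Summary of results}

Section~\ref{sec:lines} recalls the space of lines to $X$. In Section~\ref{sec:proof} we prove the following.

\begin{thmmain}
Let $X$ be a finite metric space that has magnitude. There is a dense open subset of $\Lines(X)$ such that, on every line $(Y_t)$ in this subset, $|Y_t|$ is defined for all small $t>0$ and $\lim_{t\to0}|Y_t|=|X|$.
\end{thmmain}

If $Z_X$ is invertible then $X$ has magnitude, so this contains \cite[Thm.~4.1]{KRY}. In that case our dense open set is the same as theirs (Remark~\ref{rmk:same}). The theorem also covers spaces that theirs does not (Example~\ref{ex:singular}).

Here is the idea. Let $Z_t$ be the similarity matrix of $Y_t$, and let $Q$ be the orthogonal projection onto the kernel of the limiting matrix $Z_0$. Multiplying the equation $Z_t\bm{w}=\one$ by $I+Q/t$ leaves its right side unchanged and turns its matrix into one that converges to $Z_0+QB$, where $B$ is the derivative of $Z_t$ at $0$. If this limit is invertible, then the weightings converge, and the magnitudes with them. Adding $\varepsilon$ to all non-zero distances in $Y_1$ adds $\varepsilon Q$ to the limit, and this makes it invertible for all but finitely many $\varepsilon$.

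The proof rests on three facts of linear algebra: the kernel of a real symmetric matrix is the orthogonal complement of its image; inversion is continuous on the open set of invertible matrices; and a matrix has finitely many eigenvalues. It does not expand a determinant, choose a basis, evaluate a test example or appeal to properties of polynomial zero sets.

Both steps have precedents. Projecting onto the kernel and dividing by the parameter is a standard reduction in perturbation theory; see \cite[Ch.~II, \S 2.3]{Kato} and \cite{AHH}. The relevance of the condition $\one\in\im Z_0$ is already visible in \cite[Thm.~3.1]{Yoshinaga}, and the passage from convergent weightings to convergent magnitudes is in \cite{RW} for one-point $X$. Shifting eigenvalues by adding a constant to dissimilarities is familiar in multidimensional scaling \cite{Lingoes}. The non-vanishing argument in \cite[Thm.~3.5]{Yoshinaga} likewise uses that an equilateral perturbation of a cluster acts as a scalar on its vectors of sum zero. Our contribution is to apply the reduction directly to the weighting equation, and the shift directly to an arbitrary line, so that nothing remains to be computed.

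\subsection*{Open questions}

We treat only lines, and do not address the problem of generic continuity for arbitrary sequences \cite[Question~1.1]{KRY}. Even for lines, our condition is sufficient without being necessary: the line shrinking the $4$-cycle to a point fails it, yet preserves magnitude \cite[Rmk.~2.4]{RY}.

\begin{question}
Is there a geometric description of the lines to $X$ along which magnitude converges to $|X|$?
\end{question}

\section{Lines and their similarity matrices}
\label{sec:lines}

In this section we set out the definitions from \cite[\S 3]{KRY} and describe the weighting equation at the end of a line. Fix a finite metric space $X=\{x_1,\dots,x_m\}$. For a finite set $Y$, let $\Met(Y)$ be the set of metrics on $Y$, topologized as a subspace of $\R^{Y\times Y}$.

\begin{definition}
Let $f\colon Y\surj X$ be a surjection from a finite set, and let $d\in\Met(Y)$. Put
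\[
d_0(y,y')=d_X(f(y),f(y'))
\qquad\text{and}\qquad
d_t=d_0+t(d-d_0).
\]
The \demph{line} determined by $f$ and $d$ is the family of metric spaces $Y_t=(Y,d_t)$, for $0<t\leq1$.
\end{definition}

For each tuple $\mathbf{r}=(r_1,\dots,r_m)$ of positive integers, let $Y^{\mathbf{r}}=\{y_i^\alpha \mid 1\leq i\leq m,\ 1\leq\alpha\leq r_i\}$, and define $f^{\mathbf{r}}\colon Y^{\mathbf{r}}\surj X$ by $f^{\mathbf{r}}(y_i^\alpha)=x_i$. Every surjection from a finite set to $X$ takes this form after its domain is relabelled.

\begin{definition}
\label{def:space}
The \demph{space of lines to $X$} is the quotient space
\[
\Lines(X)=\Big(\bigsqcup_{\mathbf{r}}\Met(Y^{\mathbf{r}})\Big)\Big/\sim,
\]
where $(\mathbf{r},d)\sim(\mathbf{r}',d')$ if there are bijective isometries $h\colon(Y^{\mathbf{r}},d)\to(Y^{\mathbf{r}'},d')$ and $k\colon X\to X$ with $f^{\mathbf{r}'}\circ h=k\circ f^{\mathbf{r}}$.
\end{definition}

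This is the space defined in \cite[\S 3]{KRY}. There the quotient is taken in two stages, first by permutations within the fibres and then by isometries of $X$.

Given $f$ and $d$, consider the symmetric $Y\times Y$ matrices
\[
Z_t=\big(e^{-d_t(y,y')}\big)_{y,y'\in Y}\qquad(0\leq t\leq1).
\]
For $t>0$ this is the similarity matrix of $Y_t$. The matrix $Z_0$ does not depend on $d$, and its diagonal entries are $1$.

\begin{lemma}
\label{lem:end}
If $X$ has magnitude, then $Z_0\bm{u}=\one$ has a solution, and every solution satisfies $\one^\top\bm{u}=|X|$.
\end{lemma}

\begin{proof}
Let $f_*\colon\R^Y\to\R^X$ be summation over the fibres of $f$. This map is surjective and preserves the sum of the entries. Since $(Z_0\bm{u})(y)=(Z_Xf_*\bm{u})(f(y))$ and $f$ is onto, we have $Z_0\bm{u}=\one$ exactly when $f_*\bm{u}$ is a weighting for $X$.
\end{proof}

\section{Weightings converge along generic lines}
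\label{sec:proof}

From now on $X$ has magnitude. Given $f\colon Y\surj X$, let $Q$ be the orthogonal projection of $\R^Y$ onto $\ker Z_0=(\im Z_0)^\perp$. Lemma~\ref{lem:end} puts $\one$ in $\im Z_0$, so
\begin{equation}
\label{eq:Q}
QZ_0=0\qquad\text{and}\qquad Q\one=0.
\end{equation}
For $d\in\Met(Y)$, write
\begin{equation}
\label{eq:B}
B(d)=\lim_{t\to0}\frac{Z_t-Z_0}{t}
=\Big(\big(d_0(y,y')-d(y,y')\big)\,Z_0(y,y')\Big)_{y,y'\in Y}.
\end{equation}

\begin{definition}
The metric $d$ is \demph{regular} (for $f$) if the matrix $A(d)=Z_0+QB(d)$ is invertible.
\end{definition}

\begin{theorem}
\label{thm:main}
Let $X$ be a finite metric space that has magnitude. There is a dense open subset of $\Lines(X)$ such that, on every line $(Y_t)$ in this subset, $|Y_t|$ is defined for all small $t>0$ and $\lim_{t\to0}|Y_t|=|X|$.
\end{theorem}

We first deduce the theorem from Propositions~\ref{prop:limit} and~\ref{prop:dense}, which are proved immediately afterwards.

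\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:dense}, the regular metrics form a dense open subset of $\bigsqcup_{\mathbf{r}}\Met(Y^{\mathbf{r}})$. This subset is a union of equivalence classes, because an isometry $h$ as in Definition~\ref{def:space} preserves both $d$ and $d_0$, and so merely relabels the rows and columns of $Z_t$, $Q$ and $A(d)$. Its image in $\Lines(X)$ is therefore open and dense. Proposition~\ref{prop:limit} applies to every line in that image.
\end{proof}

\begin{proposition}
\label{prop:limit}
If $d$ is regular, then $Z_t$ is invertible for all small $t>0$, and $|Y_t|\to|X|$ as $t\to0$.
\end{proposition}

\begin{proof}
Put $A_t=(I+Q/t)Z_t$. Since $QZ_0=0$,
\[
A_t=Z_t+Q\,\frac{Z_t-Z_0}{t}\longrightarrow A(d)\qquad\text{as }t\to0.
\]
So for small $t>0$ the matrix $A_t$ is invertible, and hence so is its factor $Z_t$. Let $\bm{w}_t=Z_t^{-1}\one$ be the weighting for $Y_t$. Since $Q\one=0$, we have $A_t\bm{w}_t=(I+Q/t)\one=\one$, and thus $\bm{w}_t=A_t^{-1}\one$ converges to $\bm{u}=A(d)^{-1}\one$. Letting $t\to0$ in $Z_t\bm{w}_t=\one$ gives $Z_0\bm{u}=\one$. By Lemma~\ref{lem:end},
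\[
|Y_t|=\one^\top\bm{w}_t\longrightarrow\one^\top\bm{u}=|X|.\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:dense}
The regular metrics form a dense open subset of $\Met(Y)$.
\end{proposition}

\begin{proof}
They form an open set because $A(d)$ is continuous in $d$. For density, take any $d\in\Met(Y)$ and $\varepsilon>0$, and let $d^\varepsilon$ be the metric obtained by adding $\varepsilon$ to every non-zero distance. As $Z_0$ has diagonal entries $1$, formula \eqref{eq:B} gives $B(d^\varepsilon)=B(d)+\varepsilon(I-Z_0)$. Hence, by \eqref{eq:Q},
\[
A(d^\varepsilon)=Z_0+Q\big(B(d)+\varepsilon I\big).
\]
Suppose this matrix annihilates a vector $\bm{v}\neq0$. The two summands have orthogonal images, so each of them annihilates $\bm{v}$. For the first this means $Q\bm{v}=\bm{v}$, and the second then gives $QB(d)\bm{v}=-\varepsilon\bm{v}$. Thus $d^\varepsilon$ is regular unless $-\varepsilon$ is one of the finitely many eigenvalues of $QB(d)$. In particular it is regular for all small $\varepsilon>0$, and $d^\varepsilon\to d$ as $\varepsilon\to0$.
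\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. We finish with a comparison and two examples, none of which is used above.

\begin{remark}
\label{rmk:same}
Let $p=\dim\ker Z_0$. Since $\det(I+Q/t)=(1+1/t)^p$, we have
\[
\det A(d)=\lim_{t\to0}t^{-p}\det Z_t.
\]
When $Z_X$ is invertible, $\ker Z_0=\ker f_*$ and so $p=\#Y-\#X$. The proof of \cite[Prop.~4.6]{KRY} then identifies this limit with $(-1)^p\det(Z_X)F_{X,\mathbf{r}}(d)$, where $F_{X,\mathbf{r}}$ is the polynomial constructed there. The regular metrics are therefore exactly those at which $F_{X,\mathbf{r}}$ does not vanish.
\end{remark}

\begin{example}
\label{ex:willerton}
Let $X$ be a point and let $(Y,d)$ be Willerton's space. It consists of two triples, with distances $1$ inside the first, $2$ inside the second, and $1$ between them. Here $\ker Z_0$ consists of the vectors with sum zero, and $-B(d)$ is the distance matrix. The vector $\bm{v}=(1,1,1,-1,-1,-1)^\top$ satisfies $Z_0\bm{v}=0$ and $B(d)\bm{v}=\one$. Hence $A(d)\bm{v}=0$ and $d$ is not regular, in accordance with the limit $6/5$.

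On vectors of sum zero supported in the first or the second triple, $QB(d)$ acts as $1$ or $2$ respectively, so its eigenvalues are $0$, $1$ and $2$. By the proof of Proposition~\ref{prop:dense}, $d^\varepsilon$ is regular for every $\varepsilon>0$. Adding any positive constant to the distances thus changes the limiting magnitude from $6/5$ to $1$.
\end{example}

\begin{example}
\label{ex:singular}
Let $X$ be the vertex set of the complete bipartite graph $K_{3,3}$, with the shortest path metric and edges of length $\log2$. Distinct vertices have similarity $1/4$ if they lie on the same side, and $1/2$ otherwise. Every row of $Z_X$ sums to $3$, so $\frac13\one$ is a weighting and $|X|=2$. However, $Z_X$ annihilates the vector equal to $1$ on one side and $-1$ on the other. So Theorem~\ref{thm:main} applies to $X$, although $Z_X$ is singular.
\end{example}

\end{document}
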